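\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof for the maximal order in the
``factorisatio numerorum'' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $m(n)$ for the number of ways to express $n$ as an ordered product of
integers exceeding $1$, and define $\rho=1.72864\dots$ by $\zeta(\rho)=2$.
We give a short elementary proof that the maximal order of $m(n)$ is
$$
\frac{n^{\rho}}{\exp\left(\Theta\big((\log n)^{1/\rho}/\log\log n\big)\right)}.
$$
This contains both bounds of Klazar and Luca, in the sharper form due to
Del\'eglise, Hernane and Nicolas. The only fact about the distribution of
primes that we need is Chebyshev's estimate. With the Prime Number Theorem,
the same argument also gives the exact constant in the exponent.
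\end{abstract}

\section{Introduction}

For $n\ge 2$, let $m(n)$ count the finite sequences of integers greater than
$1$ whose product is $n$. Thus $m(8)=4$, the factorizations being $8$,
$2\cdot4$, $4\cdot2$ and $2\cdot2\cdot2$. The size of $m(n)$ is governed by the
root $\rho=1.72864\dots$ of $\zeta(\rho)=2$. On average this was shown by
Kalm\'ar \cite{Ka}, who proved that
$\sum_{n\le x}m(n)\sim x^{\rho}/(\rho|\zeta'(\rho)|)$.

\medskip

As for individual values, $m(n)<n^{\rho}$ always holds \cite{CLM,CL}, and
the exponent cannot be lowered \cite{Hi}. Erd\H os \cite{Er} stated without
proof that the true maximal order is smaller by a factor lying between two
functions of the form $\exp((\log n)^{c})$, $0<c<1$. Klazar and Luca
\cite{KL} proved that, for each $\eps>0$ and all large $n$,
\begin{equation}\label{KLup}
m(n)<\frac{n^{\rho}}{\exp\left((\log n)^{1/\rho}/(\log\log n)^{1+\eps}\right)},
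\end{equation}
and that, for some $c>0$ and infinitely many $n$,
\begin{equation}\label{KLlow}
m(n)>\frac{n^{\rho}}{\exp\left(c(\log n/\log\log n)^{1/\rho}\right)}.
\end{equation}
Their proof rests on the rate at which the analogues of $\rho$ for finite
Euler products converge, on an effective Tauberian theorem applied uniformly
to these products, and on de Bruijn's estimate for smooth numbers.
Del\'eglise, Hernane and Nicolas \cite{DHN} then found the right power of
$\log\log n$. They start from an asymptotic formula of Evans \cite{Ev} for
$m(n)$ in terms of the exponents of $n$, and analyse a constrained
optimization problem in a growing number of variables.

\medskip

We obtain the bounds of \cite{DHN} without any of these tools. Namely, there are
constants $c_1,c_2>0$ such that
$$
m(n)<\frac{n^{\rho}}{\exp\left(c_1(\log n)^{1/\rho}/\log\log n\right)}
$$
for all large $n$ (Theorem~\ref{upper}), and
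$$
m(n)>\frac{n^{\rho}}{\exp\left(c_2(\log n)^{1/\rho}/\log\log n\right)}
$$
for an explicit infinite sequence of $n$ (Theorem~\ref{lower}). The first
inequality implies (\ref{KLup}) for every $\eps>0$. Since $1/\rho<1$, the
second implies (\ref{KLlow}) for every $c>0$.

The idea is to write $m(n)/n^{\rho}$ as a sum over $k$ of products over
primes, and to keep the summands apart. In the $k$th product the factor at $p$
is a negative binomial probability with mean about $k/p^{\rho}$, and it can be
maximized separately for each $p$. Every prime $p\le k^{1/\rho}$ costs at least
a constant factor, and the total cost need not be more than a constant factor
per such prime. The relevant $k$ have order $\log n$, so the loss is
exponential in the number of primes up to $(\log n)^{1/\rho}$.

\medskip

Section 2 sets up the products and proves the one lemma that both bounds
require. The upper bound follows in Section 3 and the lower bound in
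Section 4, which completes the proof of (\ref{KLup}) and (\ref{KLlow}).
Section 5 records the origins of the ingredients. It also contains a
supplement, not needed for the above, in which we determine the constant in
the exponent and so confirm a conjecture of Del\'eglise, Hernane and Nicolas.

\section{Preliminaries and auxiliary results}

Throughout, $p$ is a prime, $k$ is a positive integer, and $v_p(n)$ is the
exponent of $p$ in $n$. Implied constants are absolute unless a subscript says
otherwise. We put
$$
L(x)=\frac{x^{1/\rho}}{\log x}.
$$
This function is increasing for large $x$, and $L(bx)\sim b^{1/\rho}L(x)$ for
fixed $b>0$. We use Chebyshev's estimate $\pi(z)\asymp z/\log z$ $(z\ge2)$ and
its two consequences by partial summation,
\begin{equation}\label{cheb}
\begin{split}
\sum_{p\le z}\log\frac zp&=\int_2^z\frac{\pi(t)}{t}\,dt\ll\frac z{\log z},\\
\sum_{p>z}\Big(\frac zp\Big)^{\rho}&\le
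\rho z^{\rho}\int_z^{\infty}\frac{\pi(t)}{t^{\rho+1}}\,dt\ll\frac z{\log z}.
\end{split}
\end{equation}

Let $d_k(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^k$. It is
multiplicative in $n$, and $d_k(p^a)=\binom{a+k-1}{a}$. For $s>\rho$, sorting
factorizations by their length gives
$$
1+\sum_{n\ge2}\frac{m(n)}{n^s}=\sum_{j\ge0}(\zeta(s)-1)^j=\frac1{2-\zeta(s)}
=\frac12+\sum_{k\ge1}\frac{\zeta(s)^k}{2^{k+1}}.
$$
Comparing coefficients, we get for $n\ge2$
\begin{equation}\label{sum}
\frac{m(n)}{n^{\rho}}=\frac12\sum_{k\ge1}P_k(n),
\qquad\text{where}\quad P_k(n)=\frac{d_k(n)}{2^kn^{\rho}}.
\end{equation}
Since $d_k(n)n^{-s}$ is a single term of the series for $\zeta(s)^k$,
\begin{equation}\label{rankin}
P_k(n)\le n^{s-\rho}\,(\zeta(s)/2)^k\qquad(s>1).
\end{equation}
Finally, substituting $1/2=\prod_p(1-p^{-\rho})$ in the definition of $P_k(n)$
gives
\begin{equation}\label{prod}
P_k(n)=\prod_p w_{k,p}(v_p(n)),\qquad
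w_{k,p}(a)=\binom{a+k-1}{a}p^{-a\rho}(1-p^{-\rho})^k.
\end{equation}

\begin{lemma}\label{local}
The maximum $M_{k,p}$ of $w_{k,p}(a)$ over the integers $a\ge0$ is attained at
$a=\lfloor (k-1)/(p^{\rho}-1)\rfloor$. With $\lambda=k/p^{\rho}$ we have
$$
\frac1{10\lambda}\le M_{k,p}\le\frac34\quad\text{if }\lambda\ge1,
\qquad\quad
e^{-2\lambda}\le M_{k,p}\le1\quad\text{if }\lambda<1.
$$
\end{lemma}

\begin{proof}
Write $w=w_{k,p}$ and $u=p^{-\rho}<1/2$, so that $\lambda=ku$. The ratio
$w(a)/w(a-1)=u(a+k-1)/a$ is at least $1$ exactly when
$a\le(k-1)/(p^{\rho}-1)$. This locates the maximum. By the binomial series,
$$
f(z):=\sum_{a\ge0}w(a)z^a=\Big(\frac{1-u}{1-uz}\Big)^k .
$$
Thus $w$ is a probability distribution, with mean
$f'(1)=\lambda/(1-u)\le2\lambda$. Also $w(0)=(1-u)^k\ge e^{-2\lambda}$, which
settles the case $\lambda<1$.

Let $\lambda\ge1$. Then $0<f(-1)\le(1-u)^k\le e^{-\lambda}<1/2$. The even $a$
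have total mass $(1+f(-1))/2$ and the odd $a$ have total mass $(1-f(-1))/2$,
so no $w(a)$ exceeds $3/4$. On the other hand, by Markov's inequality the
integers $0\le a\le4\lambda$ have total mass at least $1/2$. There are at most
$5\lambda$ of them, so one has mass at least $1/(10\lambda)$.
\end{proof}

\section{The upper bound}

\begin{theorem}\label{upper}
There is a constant $c_1>0$ such that
$m(n)<n^{\rho}\exp(-c_1L(\log n))$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
We cut the sum (\ref{sum}) at $K=\frac12\log n$.

{\em The range $k\le K$.} Take $s=3/2$ in (\ref{rankin}). As $\zeta(3/2)<3$
and $\log(3/2)<0.41$,
$$
P_k(n)\le n^{3/2-\rho}e^{0.41K}=n^{1.705-\rho}\le n^{-0.02}.
$$

{\em The range $k>K$.} By Lemma~\ref{local}, the factors in (\ref{prod}) are at
most $1$, and those with $p\le k^{1/\rho}$ are at most $3/4$. By Chebyshev's
estimate there is therefore an absolute constant $b>0$ with
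$$
P_k(n)\le(3/4)^{\pi(k^{1/\rho})}\le e^{-2bL(k)}\le e^{-bL(K)}e^{-bL(k)}.
$$

The series $\sum_{k\ge2}e^{-bL(k)}$ converges, so the two ranges together give
$$
m(n)/n^{\rho}\ll Kn^{-0.02}+e^{-bL(K)}\ll e^{-bL(K)}.
$$
Since $L(K)\sim2^{-1/\rho}L(\log n)$, any $c_1<2^{-1/\rho}b$ will do.
\end{proof}

\section{The lower bound}

We give every prime the best exponent allowed by Lemma~\ref{local}, and put
$$
N_k=\prod_p p^{\lfloor (k-1)/(p^{\rho}-1)\rfloor}.
$$
Only the primes $p\le k^{1/\rho}$ occur here, and by (\ref{prod}),
\begin{equation}\label{max}
P_k(N_k)=\prod_pM_{k,p}=\max_{n\ge1}P_k(n).
\end{equation}

\begin{theorem}\label{lower}
There is a constant $c_2>0$ such that $m(n)>n^{\rho}\exp(-c_2L(\log n))$ for
infinitely many $n$, namely for $n=N_k$ with $k$ sufficiently large.
\end{theorem}

\begin{proof}
Let $y=k^{1/\rho}$, so that $k/p^{\rho}=(y/p)^{\rho}$. By (\ref{max}),
Lemma~\ref{local} and (\ref{cheb}),
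$$
-\log P_k(N_k)\le\sum_{p\le y}\Big(\log10+\rho\log\frac yp\Big)
+2\sum_{p>y}\Big(\frac yp\Big)^{\rho}\ll\frac y{\log y}\ll L(k).
$$
The exponent of $2$ in $N_k$ shows that $\log N_k\gg k$. Hence $N_k\to\infty$
and $L(k)\ll L(\log N_k)$. It remains to observe that
$m(N_k)/N_k^{\rho}\ge\frac12P_k(N_k)$ by (\ref{sum}).
\end{proof}

\section{Historical remarks and the exact constant}

The ingredients used above are old. The identity
$m(n)=\sum_kd_k(n)/2^{k+1}$ is mentioned by Sklar \cite{Sk} and recalled in
\cite[Section 5]{KL}. It is also the source of Evans's formula \cite{Ev}, and so
it lies indirectly behind \cite{DHN}, the work closest to ours. Exponents
proportional to $1/(p^{\rho}-1)$, with $\rho$ replaced by its analogue for a
finite Euler product, arise in \cite{Ev,DHN} as the solution of the
optimization problem.

Maximizing $d_k(n)/n^s$ one prime at a time is Ramanujan's method \cite{Ra},
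and the $N_k$ are his generalized superior highly composite numbers for
$s=\rho$. Inequality (\ref{rankin}) is Rankin's trick. For $k$ proportional
to $\log n$, Pollack \cite{Po} determined the maximal size of $\log d_k(n)$ to
first order. Formula (\ref{prod}) expresses the well-known independence of
the prime exponents under the zeta distribution. What we add is the
observation that these devices, applied to each term of (\ref{sum}), suffice
for the whole problem.

\medskip

Del\'eglise, Hernane and Nicolas conjectured that an asymptotic formula of the
following shape holds for some constant $C>0$; see the account in
\cite[Section 3]{LL}. We know of no earlier proof. Put
$$
\mu=-\frac{\zeta'(\rho)}{\zeta(\rho)}=\sum_p\frac{\log p}{p^{\rho}-1},\qquad
B=-\rho^2\zeta(1/\rho),\qquad C=B\mu^{-1/\rho}\approx5.77.
$$

\begin{theorem}\label{exact}
As $x\to\infty$,
$$
\max_{2\le n\le x}m(n)=
x^{\rho}\exp\left(-(C+o(1))\frac{(\log x)^{1/\rho}}{\log\log x}\right).
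$$
\end{theorem}

We need sharper forms of the two estimates in Section 4.

\begin{lemma}\label{height}
As $k\to\infty$, we have $-\log P_k(N_k)\sim BL(k)$.
\end{lemma}

\begin{proof}
For $\lambda>0$ let
$$
g(\lambda)=-\log\max_{a\ge0}\frac{e^{-\lambda}\lambda^a}{a!}
=\lambda-\lfloor\lambda\rfloor\log\lambda+\log(\lfloor\lambda\rfloor!)
=\int_0^{\lambda}\frac{\{v\}}{v}\,dv,
$$
where $\{v\}$ is the fractional part. The last equality holds because both
sides are continuous, agree on $(0,1)$, and have the same derivative off the
integers.

Let $y=k^{1/\rho}$, fix $T\ge2$, and consider first the primes
$y/T<p\le Ty$. For them $\lambda=(y/p)^{\rho}$ is at most $T^{\rho}$, and for
$a\le2\lambda$ and large $k$,
$$
w_{k,p}(a)=\frac{\lambda^a}{a!}\Big(1-\frac{\lambda}k\Big)^k
\prod_{0\le j<a}\Big(1+\frac jk\Big)
=\frac{e^{-\lambda}\lambda^a}{a!}\big(1+O_T(1/k)\big).
$$
Both $w_{k,p}(a)$ and $e^{-\lambda}\lambda^a/a!$ attain their maxima in the
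range $a\le2\lambda$, so $-\log M_{k,p}=g((y/p)^{\rho})+O_T(1/k)$. Since $g$ is
continuous, the Prime Number Theorem $\pi(z)\sim z/\log z$ yields
$$
-\sum_{y/T<p\le Ty}\log M_{k,p}
=\frac y{\log y}\left(\int_{1/T}^Tg(t^{-\rho})\,dt+o(1)\right).
$$
For $y\ge T^2$, Lemma~\ref{local} and (\ref{cheb}), with $z=y/T$ and $z=Ty$,
bound the nonnegative contribution of the other primes by
$$
\sum_{p\le y/T}\Big(\log(10T^{\rho})+\rho\log\frac{y/T}{p}\Big)
+2\sum_{p>Ty}\Big(\frac yp\Big)^{\rho}
\ll\Big(\frac{\log T}T+T^{1-\rho}\Big)\frac y{\log y}.
$$
Letting $k\to\infty$ and then $T\to\infty$, we conclude from (\ref{max}) that
$-\log P_k(N_k)$ is asymptotic to $y/\log y=\rho L(k)$ multiplied by
$$
\int_0^{\infty}g(t^{-\rho})\,dt=\int_0^{\infty}\frac{\{v\}}{v^{1+1/\rho}}\,dv
=-\rho\,\zeta(1/\rho).
$$
Here we exchanged the order of integration and used the formula
$\zeta(s)=-s\int_0^{\infty}\{v\}v^{-s-1}\,dv$, valid for $0<s<1$
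\cite[Section 2.1]{Ti}.
\end{proof}

\begin{lemma}\label{size}
We have $\log N_k\sim\mu k$ as $k\to\infty$, and
$N_k\le N_{k+1}\le k^{2\sqrt k}N_k$ for every $k$.
\end{lemma}

\begin{proof}
The first claim follows from the definition of $N_k$ by dominated convergence.
For the second, note that $p^{\rho}-1>p$ for all $p$. So $N_{k+1}/N_k$ is the
product, without repetition, of the primes $p$ for which
$k-1<j(p^{\rho}-1)\le k$ with some integer $j\ge1$. Such a pair has $jp\le k$,
whence $p\le\sqrt k$ or $j\le\sqrt k$. Each $j$ admits at most one $p$, because
distinct numbers $p^{\rho}$ differ by more than $1$. The product therefore has
at most $2\sqrt k$ factors, none exceeding $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
{\em The lower estimate.} Choose $k$ with $N_k\le x<N_{k+1}$. By
Lemma~\ref{size}, $k\sim(\log x)/\mu$ and
$\log(x/N_k)\le2\sqrt k\log k=o(L(k))$, since $\rho<2$. Now (\ref{sum}) and
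Lemma~\ref{height} give
$$
m(N_k)\ge\tfrac12N_k^{\rho}P_k(N_k)=x^{\rho}e^{-(B+o(1))L(k)}
=x^{\rho}e^{-(C+o(1))L(\log x)}.
$$

{\em The upper estimate.} Fix $0<\kappa<1/\mu$ and $0<\eta<B/2$, and put
$K=\kappa\log x$. As $\log(\zeta(\rho-\delta)/2)=\mu\delta+O(\delta^2)$ for small
$\delta>0$, we can fix $s\in(1,\rho)$ such that
$\theta:=s+\kappa\log(\zeta(s)/2)<\rho$. Let $2\le n\le x$. For $k\le K$,
(\ref{rankin}) gives $n^{\rho}P_k(n)\le x^{\theta}$. For $k>K$ and large $x$,
(\ref{max}) and Lemma~\ref{height} give
$$
P_k(n)\le e^{-(B-\eta)L(k)}\le e^{-(B-2\eta)L(K)}e^{-\eta L(k)}.
$$
Summing in (\ref{sum}), we obtain
$$
m(n)\ll_{\eta}Kx^{\theta}+x^{\rho}e^{-(B-2\eta)L(K)}.
$$
The first term is negligible, and $L(K)\sim\kappa^{1/\rho}L(\log x)$. Letting
$\eta\to0$ and $\kappa\to1/\mu$ finishes the proof.
\end{proof}

\end{document}
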